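\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the limit formulas]
{A short proof of the limit formulas for observable diameter
and separation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the limit formulas of Ozawa and Shioya
  for the observable diameter and the separation distance of pyramids.
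  It starts from the definition of weak convergence and treats both
  invariants by one compactness argument.  The main step is to compress
  a measure on the line into a bounded interval while keeping a lower
  bound on its partial diameter; this is done by an explicit integral
  and Fubini's theorem.  We also derive their criterion for the phase
  transition property from two elementary inequalities.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Riemannian manifolds whose dimensions tend to infinity often have no
Gromov-Hausdorff limit.  To supply limits for such sequences,
Gromov \cite[Chapter $3\frac12$]{Gmv} enlarged the set $\cX$ of
mm-spaces (metric measure spaces) to the compact space of
\emph{pyramids}; see \cite{Sy} for a full account.
An mm-space is identified there with the family of all its
measure-preserving $1$-Lipschitz images.  A pyramid is a subset of $\cX$
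with the same formal properties as this family, and \emph{weak
convergence} of pyramids is their Kuratowski convergence with respect to
the box distance.

Concentration of measure on an mm-space is quantified by the observable
diameter and by the separation distance.  Ozawa and Shioya \cite{OzSy}
extended both to pyramids (see Definition \ref{defn:inv-pyramid})
and described their behavior under weak convergence.
Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Limit formulas; {\cite[Theorem 1.1]{OzSy}}, \cite{Yk1}]
  \label{thm:lim}
  Suppose that a sequence of pyramids $\cP_n$ converges weakly to
  a pyramid $\cP$.  Then, for all $N \ge 1$ and
  $\kappa,\kappa_0,\dots,\kappa_N > 0$, we have in $[\,0,+\infty\,]$
  \begin{align*}
    \ObsDiam(\cP;-\kappa)
    &= \lim_{\varepsilon\to 0+} \liminf_{n\to\infty}
    \ObsDiam(\cP_n;-(\kappa+\varepsilon)) \\
    &= \lim_{\varepsilon\to 0+} \limsup_{n\to\infty}
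    \ObsDiam(\cP_n;-(\kappa+\varepsilon)),\\
    \Sep(\cP;\kappa_0,\dots,\kappa_N)
    &= \lim_{\varepsilon\to 0+} \liminf_{n\to\infty}
    \Sep(\cP_n;\kappa_0-\varepsilon,\dots,\kappa_N-\varepsilon) \\
    &= \lim_{\varepsilon\to 0+} \limsup_{n\to\infty}
    \Sep(\cP_n;\kappa_0-\varepsilon,\dots,\kappa_N-\varepsilon).
  \end{align*}
\end{thm}

The argument in \cite{OzSy} uses results of \cite{Sy} to convert weak
convergence into Hausdorff convergence of \emph{bounded measurements},
which are sets of measures on cubes.  It then builds a metric on the
space of pyramids and estimates truncations of the two invariants in
terms of this metric.  Yokota \cite{Yk1} found that the truncation step
for the observable diameter is false.  He repaired it by a compression
theorem for measures on $\R$, which he proved by choosing a finite
sequence of points recursively, integrating the indicator function of a
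neighborhood of these points, and checking four cases.
His later extensions of the formulas to geometric data sets
\cite{Yk2,Yk3} also pass through bounded measurements.

Our proof is simpler in two respects.  First, we compress a measure $\mu$
on $\R$ by the function
\begin{equation} \label{eq:h}
  h(x) := \int_{-\infty}^x
  \min\Bigl\{\,1,\ \frac{\mu[\,z-r,z+r\,]}{\alpha}\,\Bigr\} \, dz.
\end{equation}
Fubini's theorem gives both required properties of $h$, with Yokota's
bound on the length of the range, and no recursion or case analysis is
needed (Lemma \ref{lem:compress}).  As far as we know, this proof of the
compression theorem is new.
Second, we use neither the convergence of measurements nor a metric on
the space of pyramids.  Each invariant is stable under the box distance,
and a lower bound for it is inherited by a $1$-Lipschitz image in a fixed
compact space.  These two facts can be inserted directly into the
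definition of weak convergence (Proposition \ref{prop:lim}).
Beyond elementary measure theory, we quote only the classical theorems of
Prokhorov and Skorokhod.

For completeness we also prove the second theorem of \cite{OzSy}.
The terms in it are recalled in Definition \ref{defn:phase}.
We write $a_n \sim b_n$ if
$0 < \liminf_n a_n/b_n \le \limsup_n a_n/b_n < +\infty$.

\begin{thm}[Criterion for phase transition property;
  {\cite[Theorem 1.2]{OzSy}}] \label{thm:phase}
  A sequence of pyramids $\cP_n$ has the phase transition property
  if and only if there are numbers $r_n > 0$ such that
  \[
  \ObsDiam(\cP_n;-\kappa) \sim r_n
  \quad\text{for every $\kappa \in (\,0,1\,)$}.
  \]
  For any such $r_n$, the sequence $\{1/r_n\}$ is of critical scale order.
\end{thm}

The definitions are collected in \S\ref{sec:prelim}.
In \S\ref{sec:tame} we prove the limit formulas for any invariant with
the two properties described above.  We check these properties for the
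observable diameter in \S\ref{sec:ObsDiam} and for the separation
distance in \S\ref{sec:Sep}, which gives Theorem \ref{thm:lim}.
Theorem \ref{thm:phase} is proved in \S\ref{sec:phase},
independently of Theorem \ref{thm:lim}.

\section{Preliminaries} \label{sec:prelim}

Our definitions agree with those of \cite{OzSy}.

\subsection{mm-Space and Lipschitz order}

\begin{defn}[mm-Space, Lipschitz order]
  An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$
  with a Borel probability measure $\mu_X$ of full support.
  We write $\cX$ for the set of mm-spaces up to measure-preserving
  isometry.  If $f_*\mu_X = \mu_Y$ for some $1$-Lipschitz map
  $f : X \to Y$, then $X$ \emph{dominates} $Y$, written $Y \prec X$.
\end{defn}

For a Borel probability measure $\nu$ on a compact metric space $K$,
we abbreviate the mm-space $(\supp\nu,d_K,\nu)$ to $(K,\nu)$.
Thus $(K,\Phi_*\mu_X) \prec X$ for every $1$-Lipschitz map
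$\Phi : X \to K$.

\subsection{Box distance}

Let $\cL^1$ be the Lebesgue measure and $I := [\,0,1\,)$.

\begin{defn}[Box distance]
  A \emph{parameter} of $X$ is a Borel map $\varphi : I \to X$ with
  $\varphi_*\cL^1 = \mu_X$.  The \emph{box distance} $\square(X,Y)$ is
  the infimum of those $\varepsilon \ge 0$ for which one can find
  parameters $\varphi$ of $X$ and $\psi$ of $Y$ and a Borel set
  $I_0 \subset I$ with
  \begin{equation} \label{eq:box}
    \begin{gathered}
      \cL^1(I_0) \ge 1-\varepsilon,\\
      |\,d_X(\varphi(s),\varphi(t)) - d_Y(\psi(s),\psi(t))\,|
      \le \varepsilon \quad\text{for all $s,t \in I_0$}.
    \end{gathered}
  \end{equation}
\end{defn}

The next lemma is well known (cf.~\cite{Sy}).

\begin{lem} \label{lem:cpt}
  For any Borel probability measures $\nu_n$ on a compact metric space
  $K$, the sequence $\{(K,\nu_n)\}$ has a $\square$-convergent
  subsequence.
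\end{lem}

\begin{proof}
  By Prokhorov's theorem \cite[\S 8.6]{Bog}, we may pass to a subsequence
  along which $\nu_n$ converges weakly to a probability measure $\nu$.
  By Skorokhod's representation theorem \cite[\S 8.5]{Bog}, there are
  then parameters $\varphi_n$ of $(K,\nu_n)$ that converge almost
  everywhere to a parameter $\varphi$ of $(K,\nu)$.
  Given $\varepsilon > 0$, the set
  $I_0 := \{\,d_K(\varphi_n,\varphi) \le \varepsilon/2\,\}$
  satisfies \eqref{eq:box} for all large $n$.
\end{proof}

\subsection{Pyramid}

\begin{defn}[Pyramid, weak convergence] \label{defn:pyramid}
  A \emph{pyramid} is a nonempty $\square$-closed set $\cP \subset \cX$
  that is directed with respect to $\prec$ and contains every mm-space
  dominated by one of its members.  Pyramids $\cP_n$
  \emph{converge weakly} to a pyramid $\cP$ if
  \begin{enumerate}
  \item $\lim_n \square(X,\cP_n) = 0$ for every $X \in \cP$;
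  \item $\liminf_n \square(X,\cP_n) > 0$
    for every $X \in \cX \setminus \cP$.
  \end{enumerate}
\end{defn}

\subsection{Observable diameter and separation distance}

\begin{defn}[Invariants of mm-space]
  Let $\mu$ be a Borel probability measure on $\R$ and let $\alpha < 1$.
  The \emph{partial diameter} $\diam(\mu;\alpha)$ is the infimum of the
  diameters of Borel sets of measure at least $\alpha$.  Equivalently,
  \[
  \diam(\mu;\alpha)
  = \inf\{\; b-a \mid a \le b,\ \mu[\,a,b\,] \ge \alpha \;\}.
  \]
  For $\kappa,\kappa_0,\dots,\kappa_N > 0$ with $N \ge 1$, the
  \emph{observable diameter} and the \emph{separation distance} of an
  mm-space $X$ are
  \begin{align*}
    \ObsDiam(X;-\kappa) &:= \sup_f \diam(f_*\mu_X;1-\kappa),\\
    \Sep(X;\kappa_0,\dots,\kappa_N)
    &:= \sup_{A_0,\dots,A_N} \min_{i\neq j} d_X(A_i,A_j).
  \end{align*}
  Here $f : X \to \R$ is $1$-Lipschitz, the $A_i \subset X$ are Borel
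  sets with $\mu_X(A_i) \ge \kappa_i$, and
  $d_X(A,B) := \inf_{x \in A,\, y \in B} d_X(x,y)$.
  An empty supremum is $0$.
\end{defn}

Both invariants are nonincreasing in each of
$\kappa,\kappa_0,\dots,\kappa_N$, and the observable diameter vanishes
for $\kappa \ge 1$.

\begin{defn}[Invariants of pyramid] \label{defn:inv-pyramid}
  For a pyramid $\cP$, put
  \begin{align*}
    \ObsDiam(\cP;-\kappa)
    &:= \lim_{\delta\to 0+} \sup_{X\in\cP} \ObsDiam(X;-(\kappa+\delta)),\\
    \Sep(\cP;\kappa_0,\dots,\kappa_N)
    &:= \lim_{\delta\to 0+} \sup_{X\in\cP}
    \Sep(X;\kappa_0-\delta,\dots,\kappa_N-\delta).
  \end{align*}
\end{defn}

\section{Limit Formula for Tame Invariant} \label{sec:tame}

\begin{defn}[Tame invariant] \label{defn:tame}
  A function $F : \cX \times (\,0,+\infty\,) \to [\,0,+\infty\,]$
  is called \emph{tame} if it is nonincreasing in the second variable
  and has the following two properties.
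  \begin{enumerate}
  \item[(A)] If $\square(X,Y) < \varepsilon < 1$, then
    $F(X,t+\varepsilon) \le F(Y,t) + \varepsilon$ for all $t > 0$.
  \item[(B)] For any $t,r > 0$ there is a compact metric space $K$
    such that every mm-space $X$ with $F(X,t) > r$ dominates
    some $Y = (K,\nu)$ with $F(Y,t) \ge r$.
  \end{enumerate}
  For a pyramid $\cP$ we put $F(\cP,t) := \sup_{X\in\cP} F(X,t)$,
  and write $F(\cP,t+)$ and $F(\cP,t-)$ for the right and left limits
  of this nonincreasing function at $t$.
\end{defn}

The lower estimate in the next proof is the usual passage of lower
semicontinuity from mm-spaces to pyramids, as in the work of
Esaki, Kazukawa, and Mitsuishi \cite[\S 3]{EKM}.
Property (B) provides the upper estimate.

\begin{prop} \label{prop:lim}
  If $F$ is tame and $\cP_n$ converges weakly to $\cP$, then
  \[
  F(\cP,\kappa\pm)
  = \lim_{t\to\kappa\pm} \liminf_{n\to\infty} F(\cP_n,t\pm)
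  = \lim_{t\to\kappa\pm} \limsup_{n\to\infty} F(\cP_n,t\pm)
  \]
  for every $\kappa > 0$, the same sign being taken throughout.
\end{prop}

\begin{proof}
  We claim that, for $0 < s < t < u$,
  \begin{equation} \label{eq:squeeze}
    F(\cP,u) \le \liminf_{n\to\infty} F(\cP_n,t+)
    \le \limsup_{n\to\infty} F(\cP_n,t-) \le F(\cP,s).
  \end{equation}
  Since $F(\cP_n,t+) \le F(\cP_n,t-)$, the middle inequality is clear,
  and the proposition follows from \eqref{eq:squeeze} by letting
  $s$, $t$, $u$ tend to $\kappa$, all from the right or all from the left.
  Fix $\varepsilon$ with $0 < \varepsilon < \min\{1,t-s,u-t\}$.

  Let $X \in \cP$.  By Definition \ref{defn:pyramid}(1), for all large $n$
  there is $X_n \in \cP_n$ with $\square(X,X_n) < \varepsilon$.
  By (A) and $u-\varepsilon > t$,
  \[
  F(X,u) \le F(X_n,u-\varepsilon) + \varepsilon
  \le F(\cP_n,t+) + \varepsilon.
  \]
  As $X$ and $\varepsilon$ are arbitrary, the first inequality
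  in \eqref{eq:squeeze} holds.

  Next suppose that $0 < r < \limsup_n F(\cP_n,t-)$.
  Since $s+\varepsilon < t$, we have $F(\cP_n,s+\varepsilon) > r$
  for infinitely many $n$.  For these $n$, (B) gives
  $Y_n = (K,\nu_n) \in \cP_n$ with $F(Y_n,s+\varepsilon) \ge r$,
  where $K$ does not depend on $n$.  By Lemma \ref{lem:cpt},
  a subsequence of $\{Y_n\}$ $\square$-converges to an mm-space $Y$,
  and Definition \ref{defn:pyramid}(2) forces $Y \in \cP$.
  Choosing $n$ with $\square(Y_n,Y) < \varepsilon$, we get from (A)
  \[
  r \le F(Y_n,s+\varepsilon) \le F(Y,s) + \varepsilon
  \le F(\cP,s) + \varepsilon.
  \]
  As $r$ and $\varepsilon$ are arbitrary, the last inequality
  in \eqref{eq:squeeze} holds.
\end{proof}

\section{Limit of Observable Diameter} \label{sec:ObsDiam}

Cutting off a function at two levels turns its tails into atoms,
and this may destroy the partial diameter.  Instead, we contract the line
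wherever there is little mass nearby.  The statement of the next lemma is,
up to normalization, due to Yokota \cite[Theorem 1.2]{Yk1}.

\begin{lem} \label{lem:compress}
  Let $\mu$ be a Borel probability measure on $\R$, let $0 < \alpha < 1$,
  and let $0 < r \le \diam(\mu;\alpha)$.  Then there is a $1$-Lipschitz
  function $h : \R \to [\,0,2r/\alpha\,]$ with
  $\diam(h_*\mu;\alpha) \ge r$.
\end{lem}

\begin{proof}
  Define $h$ by \eqref{eq:h}.  It is nondecreasing and $1$-Lipschitz.
  Its values lie in $[\,0,2r/\alpha\,]$, because
  $\int_\R \mu[\,z-r,z+r\,]\,dz = 2r$ by Fubini's theorem.

  Suppose that $h_*\mu[\,a,b\,] \ge \alpha$.  Then
  $J := h^{-1}[\,a,b\,]$ is an interval, possibly unbounded,
  with $\mu(J) \ge \alpha$.  Its length is therefore at least $r$, so that
  \[
  \cL^1(J \cap [\,x-r,x+r\,]) \ge r \quad\text{for every $x \in J$}.
  \]
  The ratio $\mu(J \cap [\,z-r,z+r\,])/\mu(J)$ does not exceed either
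  term of the minimum in \eqref{eq:h}.  Hence, by Fubini's theorem again,
  \begin{align*}
    b-a \ge \sup_J h - \inf_J h
    &\ge \frac{1}{\mu(J)} \int_J \mu(J \cap [\,z-r,z+r\,]) \, dz \\
    &= \frac{1}{\mu(J)} \int_J \cL^1(J \cap [\,x-r,x+r\,]) \, d\mu(x)
    \ge r. \qedhere
  \end{align*}
\end{proof}

\begin{lem} \label{lem:ObsDiam}
  The function $F(X,t) := \ObsDiam(X;-t)$ is tame.
\end{lem}

\begin{proof}
  To check (A), take $\varphi$, $\psi$, $I_0$ as in \eqref{eq:box}
  and a $1$-Lipschitz function $f : X \to \R$.
  We transfer $f$ to $Y$ in the standard way, by McShane's formula
  \cite{Mc}:
  \[
  g(y) := \inf_{s \in I_0} \{\, f(\varphi(s)) + d_Y(\psi(s),y) \,\}.
  \]
  It follows from \eqref{eq:box} that
  $g\circ\psi \le f\circ\varphi \le g\circ\psi + \varepsilon$
  on the nonempty set $I_0$.  In particular, $g$ is finite and
  $1$-Lipschitz.  Moreover,
  \[
  f_*\mu_X[\,a,b+\varepsilon\,]
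  \ge \cL^1(I_0 \cap (g\circ\psi)^{-1}[\,a,b\,])
  \ge g_*\mu_Y[\,a,b\,] - \varepsilon
  \]
  for all $a \le b$.  Thus
  $\diam(f_*\mu_X;1-t-\varepsilon) \le \diam(g_*\mu_Y;1-t) + \varepsilon$,
  which gives (A).

  Property (B) is vacuous for $t \ge 1$.  For $t < 1$, put
  $\alpha := 1-t$ and $K := [\,0,2r/\alpha\,]$.  If $F(X,t) > r$, then
  $\diam(f_*\mu_X;\alpha) > r$ for some $1$-Lipschitz function $f$ on $X$.
  Let $h$ be given by Lemma \ref{lem:compress} for $f_*\mu_X$, and put
  $\nu := (h\circ f)_*\mu_X$.  Then $Y := (K,\nu) \prec X$ and
  $F(Y,t) \ge \diam(\nu;\alpha) \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim} for the observable diameter]
  For $F$ as in Lemma \ref{lem:ObsDiam}, every pyramid $\cP'$ satisfies
  $\ObsDiam(\cP';-t) = F(\cP',t+)$ by definition.
  Apply Proposition \ref{prop:lim} with the sign $+$.
\end{proof}

\section{Limit of Separation Distance} \label{sec:Sep}

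The map $\Phi$ below is taken from the proof of \cite[Lemma 4.7]{OzSy}.

\begin{lem} \label{lem:Sep}
  For any $a_0,\dots,a_N \ge 0$ with $N \ge 1$, the function
  $F(X,t) := \Sep(X;a_0+t,\dots,a_N+t)$ is tame.
\end{lem}

\begin{proof}
  To check (A), take $\varphi$, $\psi$, $I_0$ as in \eqref{eq:box}
  and Borel sets $A_i \subset X$ with
  $\mu_X(A_i) \ge a_i+t+\varepsilon$.  Let $B_i \subset Y$ be the closure
  of $\psi(I_0 \cap \varphi^{-1}(A_i))$.  Then \eqref{eq:box} shows that
  \[
  \mu_Y(B_i) \ge a_i+t \quad\text{and}\quad
  d_Y(B_i,B_j) \ge d_X(A_i,A_j) - \varepsilon,
  \]
  which gives (A).

  For (B), let $K := [\,0,r\,]^{N+1}$ with the $l_\infty$-metric.
  If $F(X,t) > r$, then there are Borel sets $A_i \subset X$ with
  $\mu_X(A_i) \ge a_i+t$ and mutual distances greater than $r$.
  The $1$-Lipschitz map
  \[
  \Phi : X \to K, \qquad
  \Phi(x) := \bigl(\min\{d_X(x,A_i),r\}\bigr)_{i=0}^N,
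  \]
  sends $A_i$ to the vertex whose $i$-th coordinate is $0$ and whose
  other coordinates are $r$.  These vertices are at distance $r$ from
  each other, so that $Y := (K,\Phi_*\mu_X) \prec X$ satisfies
  $F(Y,t) \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim} for the separation distance]
  Put $\kappa := \min_i \kappa_i$ and $a_i := \kappa_i-\kappa$.
  For $F$ as in Lemma \ref{lem:Sep}, every pyramid $\cP'$ satisfies
  \[
  \Sep(\cP';\kappa_0-\varepsilon,\dots,\kappa_N-\varepsilon)
  = F(\cP',(\kappa-\varepsilon)-), \qquad 0 \le \varepsilon < \kappa,
  \]
  by definition.  Apply Proposition \ref{prop:lim} with the sign $-$.
\end{proof}

\section{Phase Transition Property} \label{sec:phase}

For $t > 0$, let $t\cP$ be obtained from a pyramid $\cP$ by multiplying
the metric of each member by $t$.  This multiplies both invariants by $t$.
We call a tuple $(\kappa_0,\dots,\kappa_N)$ of positive numbers
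\emph{admissible} if $N \ge 1$ and $\sum_i \kappa_i < 1$.

\begin{defn}[Phase transition property; {\cite[\S\S 5, 6]{OzSy}}]
  \label{defn:phase}
  A sequence of pyramids $\cP_n$ is a \emph{L\'evy family} if
  $\Sep(\cP_n;\kappa_0,\kappa_1) \to 0$ for all admissible pairs.
  It \emph{$\infty$-dissipates} if
  $\Sep(\cP_n;\kappa_0,\dots,\kappa_N) \to +\infty$
  for all admissible tuples.
  A positive sequence $\{c_n\}$ is of \emph{critical scale order} for
  $\{\cP_n\}$ if $\{t_n\cP_n\}$ is a L\'evy family whenever
  $t_n/c_n \to 0$ and $\infty$-dissipates whenever $t_n/c_n \to +\infty$,
  where $t_n > 0$.  If such a sequence $\{c_n\}$ exists, then $\{\cP_n\}$
  has the \emph{phase transition property}.
\end{defn}

We compare the two invariants directly on pyramids, a route suggested
in \cite[Remark 6.9]{OzSy}.  For mm-spaces, (1) of the next lemma is
contained in \cite[Lemma 6.6]{OzSy}; the quantile function shortens its
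proof.  Part (2) extends a standard inequality for $N = 1$
(cf.~\cite{Gmv,Sy}).

\begin{lem} \label{lem:compare}
  Let $\cP$ be a pyramid, $N \ge 1$, $0 < \kappa < 1$,
  and $p,\kappa_0,\dots,\kappa_N > 0$.
  \begin{enumerate}
  \item If $\sum_i \kappa_i + N(1-\kappa) < 1$, then
    \[
    \ObsDiam(\cP;-\kappa) \le \Sep(\cP;\kappa_0,\dots,\kappa_N).
    \]
  \item If $\kappa < Np$, then, with $p$ repeated $N+1$ times,
    \[
    \Sep(\cP;p,\dots,p) \le N \ObsDiam(\cP;-\kappa).
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  The hypotheses survive small changes of the parameters.
  By Definition \ref{defn:inv-pyramid}, it is therefore enough to treat
  an mm-space $X$ in place of $\cP$.

  For (1), let $f : X \to \R$ be $1$-Lipschitz and $\mu := f_*\mu_X$.
  The quantile function $q : (\,0,1\,) \to \R$ of $\mu$ is nondecreasing
  and $q_*\cL^1 = \mu$, so that $\mu[\,q(s),q(t)\,] \ge t-s$ for $s < t$.
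  The hypothesis allows us to choose
  $0 < s_0 < t_0 < \dots < s_N < t_N < 1$ with
  $t_i-s_i = \kappa_i$ and $s_{i+1}-t_i = 1-\kappa$.
  The sets $A_i := f^{-1}[\,q(s_i),q(t_i)\,]$ then satisfy
  $\mu_X(A_i) \ge \kappa_i$ and, for $i < j$,
  \[
  d_X(A_i,A_j) \ge q(s_{i+1}) - q(t_i) \ge \diam(\mu;1-\kappa).
  \]

  For (2), let $A_0,\dots,A_N \subset X$ be Borel sets of measure at least
  $p$ with mutual distances at least $Nr$, where $r > 0$.
  The $1$-Lipschitz function $f(x) := \min_i \{\, ir + d_X(x,A_i) \,\}$
  equals $ir$ on $A_i$.  An interval of length less than $r$ misses at
  least $N$ of the points $0,r,\dots,Nr$, and so its $f_*\mu_X$-measure
  is at most $1-Np < 1-\kappa$.  Hence $\ObsDiam(X;-\kappa) \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
  Let $b_n \in [\,0,+\infty\,]$.  We have $\tau_n b_n \to 0$ for all
  positive $\tau_n \to 0$ if and only if $\limsup_n b_n < +\infty$.
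  Likewise, $\tau_n b_n \to +\infty$ for all positive
  $\tau_n \to +\infty$ if and only if $\liminf_n b_n > 0$.
  Thus $\{c_n\}$ is of critical scale order exactly when
  \begin{align}
    \limsup_{n\to\infty} c_n \Sep(\cP_n;\kappa_0,\kappa_1) &< +\infty,
    \label{eq:upper}\\
    \liminf_{n\to\infty} c_n \Sep(\cP_n;\kappa_0,\dots,\kappa_N) &> 0
    \label{eq:lower}
  \end{align}
  for all admissible pairs and tuples, respectively.

  Lemma \ref{lem:compare} with $N = 1$ and monotonicity give
  \begin{align*}
    \ObsDiam(\cP_n;-\kappa) &\le \Sep(\cP_n;\kappa/3,\kappa/3),\\
    \Sep(\cP_n;\kappa_0,\kappa_1)
    &\le \ObsDiam(\cP_n;-\min\{\kappa_0,\kappa_1\}/2).
  \end{align*}
  So \eqref{eq:upper} holds for all admissible pairs if and only if
  $\limsup_n c_n\ObsDiam(\cP_n;-\kappa) < +\infty$
  for all $\kappa \in (\,0,1\,)$.

  Given an admissible tuple, Lemma \ref{lem:compare}(1) applies when
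  $\kappa$ is close to $1$.  Given $\kappa \in (\,0,1\,)$,
  Lemma \ref{lem:compare}(2) applies to the admissible tuple with
  $p = 1/(N+2)$ when $N$ is large.
  So \eqref{eq:lower} holds for all admissible tuples if and only if
  $\liminf_n c_n\ObsDiam(\cP_n;-\kappa) > 0$
  for all $\kappa \in (\,0,1\,)$.

  Consequently, $\{c_n\}$ is of critical scale order if and only if
  $\ObsDiam(\cP_n;-\kappa) \sim 1/c_n$ for all $\kappa \in (\,0,1\,)$.
  This is the theorem, with $r_n = 1/c_n$.
\end{proof}

\end{document}
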